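# A short proof that the Grothendieck–Teichmüller group is the limit of its shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgushev, Le and Lorenz proved that the profinite Grothendieck–Teichmüller group is the inverse limit of the finite groups $\mathcal{ML}(N)$ of charming GT-shadows, where $N$ runs over the isolated subgroups of the pure braid group $PB_4$. We give a short proof. Let $W_d$ be the intersection of the normal subgroups of index at most $d$ in $PB_4$. We show that $W_d$ is isolated and that $\mathcal{ML}(W_d)$ is the full automorphism group of a quotient $Q_d$ of the operad of parenthesized braids. The theorem then reduces to the identity $\operatorname{Aut}(\varprojlim Q_d)=\varprojlim\operatorname{Aut}(Q_d)$.

## 1. Introduction

Drinfeld's group $\widehat{\mathsf{GT}}$ [Dr] can be defined as the automorphism group of the profinite completion of the operad $\mathsf{PaB}$ of parenthesized braids. Working with this definition, Dolgushev, Le and Lorenz [DLL] attach a finite group $\mathcal{ML}(N)$ to each *isolated* subgroup $N\le PB_4$. Its elements are the *charming GT-shadows* with target $N$. All these notions are recalled in Section 2. Their main result is the following.

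**Theorem A** ([DLL, Theorem 3.8]). *Sending an element of $\widehat{\mathsf{GT}}$ to its family of shadows defines an isomorphism of groups*
$$\widehat{\mathsf{GT}}\;\cong\;\varprojlim_{N\text{ isolated}}\mathcal{ML}(N).$$

### Previous work

The only proof of Theorem A that I know is the original one. It builds a groupoid of charming shadows and obtains isolated subgroups by intersecting the objects of a connected component. Dolgushev [Do, §2.1] later showed that one of the two conditions defining "charming" is redundant. Dolgushev and Guynee [DG] used the same groupoid method to prove the analogue of Theorem A, as an isomorphism of topological groups, for the "gentle" version $\widehat{\mathsf{GT}}_0$, which has no pentagon relation.

Finite approximations to $\widehat{\mathsf{GT}}$ go back to Harbater and Schneps [HS]. Guillot [G1, G2] expressed $\widehat{\mathsf{GT}}_0$ as a limit of finite groups by using characteristic subgroups of the free group of rank two.

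### What is new

For a group $G$ and an integer $d\ge1$, let $V_d(G)$ be the intersection of all normal subgroups of index at most $d$. Put $W_d=V_d(PB_4)$. Let $Q_d$ be obtained from $\mathsf{PaB}$ by replacing each vertex group $G$, in every arity, by $G/V_d(G)$. We deduce Theorem A from the following statement about a single finite level.

**Theorem B.** *For every $d\ge1$, the subgroup $W_d$ is isolated, every GT-shadow with target $W_d$ is charming, and*
$$\mathcal{ML}(W_d)\cong\operatorname{Aut}(Q_d),$$
*compatibly with the maps from level $d+1$ to level $d$.*

To my knowledge, Theorem B and the resulting proof of Theorem A are new. The table compares the two proofs, using the numbering of the arXiv version of [DLL].

| Task | In [DLL] | Here |
|---|---|---|
| Find enough isolated subgroups | The groupoid of charming shadows, its composition formula and its components (2.14, 2.22, 3.3) | The explicit chain $W_d$ |
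| Recover the completed operad | Auxiliary constructions for arities 2 and 3, then a comparison of two completions (3.9, 3.10) | Adding or doubling a strand has a left inverse |
| Show that $\widehat{\mathsf{GT}}$ gives charming shadows | The action on braid generators and on the centre, hexagon and pentagon computations, two refinements of $N$ (2.7, 2.8, 2.18, 2.20) | Three linking numbers in the pentagon, at a fixed level |
| Show that $\mathcal{ML}$ is well defined | Computations with the individual cofaces, and closure under products and inverses (2.2, 2.4, 2.11, 2.13, 2.22, 3.7) | The equivalence (7) below, and a stabilizer |

No result of [DLL] is used. The outside inputs are basic facts about pure braids and the standard presentation of $\mathsf{PaB}$. Both are also inputs in [DLL].

Two ideas are borrowed. The subgroups $V_d$ are the classical tool for studying automorphisms of finitely generated profinite groups; compare [RZ, §4.4] and Guillot's work. Passing to abelian quotients in the pentagon is also standard, and appears in [DLL, Proposition 2.20].

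## 2. Definitions

### Parenthesized braids

Write $\mathsf P=\mathsf{PaB}$. For $n\ge1$, the objects of the groupoid $\mathsf P(n)$ are the fully parenthesized orderings of $1,\dots,n$. There is no arity $0$. An arrow $\gamma$ between two objects is a braid $|\gamma|\in B_n$ whose strands join equal labels, and composition is multiplication of braids. The group $S_n$ acts by relabelling. The insertion $\gamma\circ_i\delta$ replaces the strand of $\gamma$ labelled $i$ by a thin copy of $\delta$. It is a functor of two variables, so
$$\gamma\circ_i\delta=(\gamma\circ_i\mathrm{id})\cdot(\mathrm{id}\circ_i\delta).\tag{1}$$

Each $\mathsf P(n)$ is connected, has finitely many objects, and has vertex groups $PB_n$. We regard an element of $PB_n$ as a loop at the *base object* $(\cdots((12)3)\cdots)n$.

All operads below are operads in groupoids with the same objects as $\mathsf P$, and **all morphisms of operads are the identity on objects**. The truncation $O^{\le4}$ of an operad $O$ consists of the arities at most $4$ and the operations among them. We use the same letter for an arrow and its image in a quotient.

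Define functors $D_0,\dots,D_{n+1}$ from arity $n$ to arity $n+1$ by
$$D_0\gamma=\mathrm{id}_{12}\circ_2\gamma,\qquad D_i\gamma=\gamma\circ_i\mathrm{id}_{12}\quad(1\le i\le n),\qquad D_{n+1}\gamma=\mathrm{id}_{12}\circ_1\gamma .$$
They commute with morphisms of operads. In $\mathsf P$ they respectively add a strand on the left, double the strand labelled $i$, and add a strand on the right. They induce the *cofaces*
$$\partial_i:PB_n\to PB_{n+1},\qquad \partial_ih=|D_ih|.$$
Each $\partial_i$ has a left inverse, the homomorphism that erases the new strand.

We use two standard results.

**Pure braids** [KT, §1.3]. The group $PB_n$ is generated by the elements $x_{ij}$, $i<j$. The linking number $\ell_{ij}:PB_n\to\mathbb Z$ of strands $i$ and $j$ is a homomorphism that sends $x_{ij}$ to $1$ and the other generators to $0$. The element $x_{12}x_{13}x_{23}$ is central in $PB_3$.

Thus $PB_3$ is generated by $F=\langle x_{12},x_{23}\rangle$ and a central element, and so
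$$[PB_3,PB_3]=[F,F].\tag{2}$$

**Presentation of $\mathsf P$** [Fr, Theorem 6.2.4]. Let $\alpha:(12)3\to1(23)$ be the trivial braid and let $\beta:12\to21$ be the elementary crossing. Over its operad of objects, $\mathsf P$ is generated by $\alpha$ and $\beta$. The defining relations are the pentagon
$$D_0\alpha\cdot D_2\alpha\cdot D_4\alpha=D_3\alpha\cdot D_1\alpha\tag{3}$$
and the two hexagons
$$D_1\beta=\alpha_{312}\cdot(D_3\beta)_{132}\cdot\alpha_{132}^{-1}\cdot D_0\beta\cdot\alpha,\qquad 
\alpha_{231}\cdot D_2\beta=(D_0\beta)_{213}\cdot\alpha_{213}\cdot D_3\beta\cdot\alpha^{-1}.$$
Here a subscript $ijk$ relabels $1,2,3$ as $i,j,k$.

The only feature of the hexagons that we need is their arity. Insertions never lower arity, so $\alpha$ and $\beta$ also generate $\mathsf P^{\le4}$. All the relations have arity at most $4$. Hence, for every operad $O$, restriction is a bijection
$$\operatorname{Hom}(\mathsf P,O)\;\cong\;\operatorname{Hom}(\mathsf P^{\le4},O^{\le4}).\tag{4}$$

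The completion $\widehat{\mathsf P}(n)$ is the inverse limit of the finite quotient groupoids of $\mathsf P(n)$ with the same objects. The image of $\mathsf P$ is dense in $\widehat{\mathsf P}$, and the operad structure extends by continuity. The group $\widehat{\mathsf{GT}}$ is the group of continuous automorphisms of the operad $\widehat{\mathsf P}$.

### Shadows

Let $\mathcal N$ be the poset of finite-index normal subgroups of $B_4$ contained in $PB_4$. For $N\in\mathcal N$ put
$$N_4=N,\qquad N_n=\bigcap_{i=0}^{n+1}\partial_i^{-1}(N_{n+1})\quad(n=3,2,1).\tag{5}$$
For parallel arrows of $\mathsf P(n)$, $n\le4$, write $\gamma\sim_N\gamma'$ if $|\gamma^{-1}\gamma'|\in N_n$. The quotient $\mathsf P_N=\mathsf P^{\le4}/\!\sim_N$ is a finite truncated operad. Let $\bar F$ be the image of $F$ in $PB_3/N_3$.

- A *GT-shadow with target $N$* is a surjective morphism $T:\mathsf P^{\le4}\to\mathsf P_N$.
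- It is *charming* if $T\alpha\in\alpha\,[\bar F,\bar F]$ and $T(F)=\bar F$.
- The subgroup $N$ is *isolated* if, for every charming $T$ with target $N$, the kernel of $T:PB_4\to PB_4/N$ is $N$.

These are Definitions 2.9, 2.19 and 3.2 of [DLL]. There $T$ is recorded by the pair $(m,f)$ with $T\beta=\beta x_{12}^m$ and $T\alpha=\alpha f$, and surjectivity is required on $PB_2$, $PB_3$ and $PB_4$. This is the same as surjectivity of $T$, because the groupoids are connected and $T$ fixes objects.

If $N$ is isolated, the charming shadows descend to automorphisms of $\mathsf P_N$ and form a group under composition. This group is $\mathcal{ML}(N)$. For isolated $K\le N$, composing with the projection $\mathsf P_K\to\mathsf P_N$ gives a homomorphism $\mathcal{ML}(K)\to\mathcal{ML}(N)$. These facts, and the fact that $\mathsf P_N$ is a finite truncated operad, are needed even to state Theorem A. We prove them in Section 4, independently of Section 3.

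Finally, the *shadow of $\widehat T\in\widehat{\mathsf{GT}}$ at $N$* is the composite
$$T_N:\ \mathsf P^{\le4}\longrightarrow\widehat{\mathsf P}^{\le4}\xrightarrow{\ \widehat T\ }\widehat{\mathsf P}^{\le4}\longrightarrow\mathsf P_N .$$

## 3. The proof

The subgroups $V_d(G)$ decrease with $d$ and have three elementary properties.

- **(V1)** Every homomorphism $G\to H$ maps $V_d(G)$ into $V_d(H)$. Indeed, the preimage of a normal subgroup of index at most $d$ is another such subgroup.
- **(V2)** $V_d(G/V_d(G))$ is trivial, by the correspondence theorem.
- **(V3)** If $G$ is finitely generated, then $V_d(G)$ has finite index. Indeed, there are finitely many groups of order at most $d$, and $G$ has finitely many homomorphisms to each.

In any groupoid, write $\gamma\equiv_d\gamma'$ if the two arrows are parallel and $\gamma^{-1}\gamma'\in V_d(G)$, where $G$ is the vertex group at their source. By (V1), applied to conjugation by an arrow, this relation is compatible with composition. By (V1) again, **every functor between groupoids preserves $\equiv_d$**. Put $Q_d(n)=\mathsf P(n)/\!\equiv_d$, and let $q_d:\mathsf P\to Q_d$ be the projection.

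**Lemma 1.**

(a) *$Q_d$ is an operad in finite groupoids, and $\widehat{\mathsf P}=\varprojlim_d Q_d$.*

(b) *Every morphism $\mathsf P\to Q_d$ equals $Aq_d$ for a unique endomorphism $A$ of $Q_d$.*

(c) *$\widehat{\mathsf{GT}}\cong\varprojlim_d\operatorname{Aut}(Q_d)$.*

*Proof.* (a) Relabellings, and insertions in which one argument is a fixed identity arrow, are functors. They therefore preserve $\equiv_d$, and by (1) the operad structure descends to $Q_d$. Each $Q_d(n)$ is finite by (V3).

On any finite groupoid, $\equiv_d$ is equality for large $d$. So every finite quotient of $\mathsf P(n)$ factors through some $Q_d(n)$, which gives $\widehat{\mathsf P}(n)=\varprojlim Q_d(n)$. The operad structures agree by continuity.

(b) The morphism preserves $\equiv_d$, and by (V2) this relation is equality on $Q_d$.

(c) Let $\pi_d:\widehat{\mathsf P}\to Q_d$ be the projection, and let $\widehat T$ be a continuous endomorphism of $\widehat{\mathsf P}$. By (b) there is a unique $A_d\in\operatorname{End}(Q_d)$ such that $A_d\pi_d=\pi_d\widehat T$ on $\mathsf P$. By density this equation holds on $\widehat{\mathsf P}$. Likewise, (b) shows that each endomorphism of $Q_{d+1}$ induces a unique endomorphism of $Q_d$. By uniqueness, these assignments are monoid homomorphisms and the sequence $(A_d)$ is compatible.

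Conversely, by (a), a compatible sequence $(A_d)$ comes from exactly one continuous endomorphism, namely $\varprojlim A_d$. So the monoid of continuous endomorphisms of $\widehat{\mathsf P}$ is $\varprojlim\operatorname{End}(Q_d)$. Now take invertible elements. ∎

**Lemma 2.** *We have $W_d\in\mathcal N$ and $\mathsf P_{W_d}=Q_d^{\le4}$. The map $A\mapsto(Aq_d)^{\le4}$ is a bijection from $\operatorname{Aut}(Q_d)$ onto the set of all GT-shadows with target $W_d$. In particular, $W_d$ is isolated.*

*Proof.* By (V1) and (V3), $W_d$ is characteristic and of finite index in $PB_4$, so it lies in $\mathcal N$. Applying (V1) to $\partial_i$ and to its left inverse gives
$$\partial_i^{-1}\big(V_d(PB_{n+1})\big)=V_d(PB_n).$$
So for $N=W_d$, formula (5) gives $N_n=V_d(PB_n)$ for all $n\le4$. That is, $\mathsf P_{W_d}=Q_d^{\le4}$.

Lemma 1(b) and (4) now give bijections
$$\operatorname{End}(Q_d)\cong\operatorname{Hom}(\mathsf P,Q_d)\cong\operatorname{Hom}(\mathsf P^{\le4},\mathsf P_{W_d}).$$
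In each of these three sets, a morphism is surjective exactly when its image contains the generators $\alpha$ and $\beta$. So shadows correspond to surjective endomorphisms of $Q_d$. These are the automorphisms, because each $Q_d(n)$ is finite.

If $A$ is an automorphism, then $Aq_d$ and $q_d$ have the same kernel $W_d$ on $PB_4$. Hence $W_d$ is isolated. ∎

**Lemma 3.** *Every GT-shadow with target $W_d$ is charming.*

*Proof.* Let $A\in\operatorname{Aut}(Q_d)$ correspond to the shadow, and choose $f\in PB_3$ with $A\alpha=\alpha f$ in $Q_d$. Apply $A$ to the pentagon (3) and take underlying braids. Since $|D_i\alpha|=1$, we get
$$\partial_0f\cdot\partial_2f\cdot\partial_4f\equiv\partial_3f\cdot\partial_1f\pmod{W_d}.\tag{6}$$
Put $a=\ell_{12}(f)$, $b=\ell_{23}(f)$ and $c=\ell_{13}(f)$. An added strand links nothing. The two copies of a doubled strand do not link each other, and each inherits the linking numbers of the original strand. This gives
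$$\begin{array}{c|ccc|cc}
 &\partial_0f&\partial_2f&\partial_4f&\partial_3f&\partial_1f\\ \hline
\ell_{12}&0&a&a&a&0\\
\ell_{34}&b&b&0&0&b\\
\ell_{14}&0&c&0&c&c
\end{array}$$
For $1\le k\le d$, the homomorphism $\ell_{ij}\bmod k$ vanishes on $W_d$. So (6) gives $2a\equiv a$, $2b\equiv b$ and $c\equiv2c$ modulo $k$. Thus every $k\le d$ divides $a$, $b$ and $c$. By Lagrange's theorem, $x_{12}^a$, $x_{23}^b$ and $x_{13}^c$ lie in $V_d(PB_3)$. On the other hand,
$$f\in x_{12}^a\,x_{23}^b\,x_{13}^c\,[PB_3,PB_3].$$
By (2), the image of $f$ in $PB_3/V_d(PB_3)$ therefore lies in $[\bar F,\bar F]$. This is the first condition.

For the second, let $t$ be the standard generator of the cyclic group $PB_2$, and write $At=t^\lambda$. As loops at $(12)3$, we have $x_{12}=D_3t$ and $x_{23}=\alpha^{-1}\cdot D_0t\cdot\alpha$. Hence
$$Ax_{12}=x_{12}^\lambda,\qquad Ax_{23}=f^{-1}x_{23}^\lambda f .$$
Both elements lie in $\bar F$. Since $A$ is injective and $\bar F$ is finite, $A(\bar F)=\bar F$. ∎

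**Proof of Theorem B.** By Lemmas 2 and 3, $W_d$ is isolated, all its shadows are charming, and restriction to arities at most $4$ is a bijection $\operatorname{Aut}(Q_d)\to\mathcal{ML}(W_d)$. On both sides the group law is composition, and the transition maps are induced by the projections $Q_{d+1}\to Q_d$. So these bijections form an isomorphism of inverse systems of groups. ∎

**Proof of Theorem A.** Every $N\in\mathcal N$ contains $W_d$ as soon as $d\ge[PB_4:N]$. So $W_1\ge W_2\ge\cdots$ is a cofinal chain of isolated subgroups, and the limit of $\mathcal{ML}$ can be computed along it. By Lemma 1(c) and Theorem B,
$$\widehat{\mathsf{GT}}\;\cong\;\varprojlim_d\operatorname{Aut}(Q_d)\;\cong\;\varprojlim_d\mathcal{ML}(W_d)\;\cong\;\varprojlim_{N\text{ isolated}}\mathcal{ML}(N).$$
The component of $\widehat T$ at $W_d$ is $(A_dq_d)^{\le4}=T_{W_d}$. Its component at $N\ge W_d$ is the projection of $T_{W_d}$ to $\mathsf P_N$, which is $T_N$. ∎

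**Remark.** The isomorphism is also a homeomorphism, when $\widehat{\mathsf{GT}}$ has its usual topology, induced by $\widehat T\mapsto(\widehat T\beta,\widehat T\alpha)$. Indeed, two elements have the same image in $\operatorname{Aut}(Q_d)$ exactly when their values on $\beta$ and $\alpha$ agree in $Q_d$. So the fibres of the maps to the groups $\operatorname{Aut}(Q_d)$ form a basis of both topologies.

## 4. The functor $\mathcal{ML}$ is well defined

It remains to justify the assertions made in the definition of $\mathcal{ML}$. Fix $N\in\mathcal N$.

The functor $D_i$ doubles the strand with *label* $i$, while $\partial_i$ doubles the strand in *position* $i$. So for a loop $\eta$ at any object of $\mathsf P(n)$, the braids $|D_0\eta|,\dots,|D_{n+1}\eta|$ are the braids $\partial_0|\eta|,\dots,\partial_{n+1}|\eta|$ in some order. Definition (5) therefore says that, for parallel arrows of arity at most $3$,
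$$\gamma\sim_N\gamma'\iff D_i\gamma\sim_N D_i\gamma'\ \text{ for all } i.\tag{7}$$

**$\mathsf P_N$ is a finite truncated operad.** In arity $4$, two parallel arrows are equivalent exactly when their braids agree in $B_4/N$. So $\sim_N$ is compatible with composition there. By (7) and downward induction, the same holds in lower arities.

Relabelling and rebracketing do not change underlying braids, so they preserve $\sim_N$. Up to these changes, each functor $-\circ_i\mathrm{id}$ or $\mathrm{id}\circ_i-$ is a composite of functors $D_j$: it repeatedly doubles a strand, or adds strands on the left and right. By (7) and (1), insertions preserve $\sim_N$. The quotient is finite because each $N_n$ has finite index, by (5).

**For isolated $N$, charming shadows descend to automorphisms.** Let $T$ be charming and let $\gamma\sim_N\gamma'$. We show that $T\gamma=T\gamma'$ by downward induction on the arity.

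In arity $4$, conjugate $\gamma^{-1}\gamma'$ to a loop at the base object. This loop lies in $N$, because $N$ is normal in $B_4$. It is killed by $T$, because $N$ is isolated. Hence $T\gamma=T\gamma'$. In lower arity, (7) and the induction hypothesis give
$$D_iT\gamma=TD_i\gamma=TD_i\gamma'=D_iT\gamma'\qquad\text{for all } i.$$
Applying (7) to representatives of $T\gamma$ and $T\gamma'$ gives $T\gamma=T\gamma'$.

Thus $T$ descends to a surjective endomorphism of the finite truncated operad $\mathsf P_N$, which is an automorphism.

**They form a group.** An automorphism $A$ of $\mathsf P_N$ comes from a charming shadow exactly when $A(\bar F)=\bar F$ and $A\alpha\in\alpha[\bar F,\bar F]$. The first condition implies that $A$ preserves $[\bar F,\bar F]$. So the two conditions together say that $A$ maps each of the sets $\bar F$ and $\alpha[\bar F,\bar F]$ onto itself. Hence $\mathcal{ML}(N)$ is the stabilizer of these two sets in $\operatorname{Aut}(\mathsf P_N)$, and is a finite group.

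**Functoriality.** Let $K\le N$ be isolated. By (5) we have $K_n\le N_n$, so there is a projection $p:\mathsf P_K\to\mathsf P_N$. It is surjective and maps the image of $F$ onto the image of $F$. Hence $pT$ is charming whenever $T$ is. The automorphisms $A$ and $A'$ corresponding to $T$ and $pT$ satisfy $A'p=pA$, and this equation determines $A'$. So $A\mapsto A'$ is a homomorphism. These homomorphisms compose correctly because the projections do. ∎
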